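# The Size-Change Principle for Almost-Sure Termination of Probabilistic Term Rewriting

Claude

*Autonomous unpublished manuscript*

**Abstract.** The size-change principle reduces termination proofs to a decidable property of finitely many graphs. We extend it to probabilistic recursive programs whose arguments may grow as well as shrink. Almost-sure termination of the resulting abstraction is decidable if no call copies a numeric parameter. It is also decidable if there is no non-determinism and every numeric parameter has at most one bound. Both results allow any number of parameters and recursive calls. Copying together with non-determinism makes the problem undecidable, even in a case that is decidable without probabilities. We obtain a termination criterion for arbitrary probabilistic term rewrite systems, and decision procedures for full almost-sure termination of two classes that include duplicating systems.

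**Keywords:** Size-Change Principle, Term Rewriting, Probabilistic Programming, Almost-Sure Termination, Decidability

## 1. Introduction

Automated termination analysis of term rewrite systems (TRSs) largely rests on comparing the arguments of successive function calls. Dependency pairs [4] do this by searching for suitable orders. The *size-change principle* [24, 27] records the comparisons in finite graphs and then *decides* whether the graphs imply termination. Ben-Amram [6] extended it to bounds $x' \le x + c$ with $c\in\mathbb Z$. This extension is decidable if each argument has at most one bound, and undecidable in general.

For *probabilistic* TRSs (PTRSs), the central property is *almost-sure termination* (AST), i.e., termination with probability 1. Its restriction to innermost rewriting is called iAST. Kassing and Giesl [19] developed *annotated dependency pairs* (ADPs) for both properties, with the aim of matching the power of non-probabilistic termination analysis. For full rewriting, their framework needs non-duplicating rules. Moreover, its reduction pair processor needs interpretations that have expected values, which excludes path orders. Further work derives AST from iAST [20] and disproves AST by embedding random walks [21].

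All these techniques are sufficient criteria. Since AST is $\Pi^0_2$-complete in general [18], one cannot expect more for arbitrary programs. But one can ask for a counterpart of the size-change theorem: *given how the calls change the sizes of their arguments, can we decide whether this information implies AST?*

Our running example is the PTRS $\mathcal R_p$, for rational $0<p<1$:

$$\begin{aligned}
\mathsf f(\mathsf s(x),\mathsf s(y)) &\to \{\,p:\mathsf f(\mathsf s^3(x),y),\;\; 1-p:\mathsf c(\mathsf f(x,y),\mathsf f(x,y))\,\}\\
\mathsf f(\mathsf s(x),\mathsf s(y)) &\to \{\,p:\mathsf f(x,\mathsf s^3(y)),\;\; 1-p:\mathsf c(\mathsf f(x,y),\mathsf f(x,y))\,\}
\end{aligned}$$

Each rule terminates on its own. Together, they let an adversary steer a growing population of calls through $\mathbb N^2$. As $\mathcal R_p$ is duplicating, the framework of [19] for full rewriting does not apply. Our procedure shows that $\mathcal R_p$ is AST if and only if $p\le 1/3$.

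Earlier decidability results cover parts of this setting. Single-exit recursive Markov decision processes (MDPs) [17] have branching recursion but no unbounded arguments. One-counter MDPs [8] and probabilistic multi-counter automata [10] have unbounded arguments but no branching recursion. The same holds for MDPs over vector addition systems (VASS MDPs), for which probability-1 objectives [1] and asymptotic running times [3, 9] have been studied. The sized types of [15] prove AST via a random walk on one size and use recursive calls affinely. We know of no decision procedure for AST that combines several unbounded arguments with branching recursion.

We introduce *probabilistic size-change termination* (PSCT). Our systems have ordinal parameters with arbitrary graphs as in [24], and numeric parameters with bounds as in [6]. Three features determine decidability:

- *fan-out*: a numeric parameter bounds two parameters of the same call;
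- *fan-in*: a numeric parameter of a call has two bounds;
- *choice*: a symbol has two rules.

**Main Theorem.** *PSCT is*

1. *decidable, in exponential space, for systems without fan-out;*
2. *decidable for systems with neither fan-in nor choice;*
3. *undecidable for systems without fan-in, and undecidable for systems without choice.*

This settles every combination of the three features. Part 1 extends the decidability theorem of [24]. Part 2 is the probabilistic counterpart of the one in [6], because without probabilities, choice can be replaced by branching. In addition, we show:

- PSCT implies iAST for arbitrary PTRSs, and AST for non-duplicating ones. No stronger criterion can be obtained from the graphs alone.
- For *counter PTRSs* like $\mathcal R_p$, full AST is equivalent to PSCT. Hence it is decidable if all calls are linear terms or if the rules are non-overlapping. It is undecidable for counter PTRSs in general.

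Sect. 2 recalls probabilistic rewriting and Sect. 3 introduces PSCT. Sect. 4 presents five processors, in the spirit of the ADP framework, that decide a core case. Sect. 5 derives the Main Theorem. The main part contains proof sketches, and App. A contains all proofs.

## 2. Preliminaries

We use the standard notions of term rewriting. A *PTRS* $\mathcal R$ [5, 19] is a finite set of rules $\ell\to\{p_1:r_1,\dots,p_k:r_k\}$. Here, $\ell$ is not a variable, all variables of $r_j$ occur in $\ell$, and the $p_j$ are positive rationals with sum 1. If $t|_\pi=\ell\sigma$, then $t$ rewrites to $\{p_1:t[r_1\sigma]_\pi,\dots,p_k:t[r_k\sigma]_\pi\}$. The step is *innermost* if all proper subterms of $\ell\sigma$ are normal forms.

The roots of left-hand sides are *defined symbols*, and all other symbols are *constructors*. Let $\mathrm{np}(\mathcal R)$ be the TRS of all rules $\ell\to r_j$. We call $\mathcal R$ *non-duplicating* if no variable occurs more often in some $r_j$ than in $\ell$.

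A *rewrite sequence tree* (RST) is a possibly infinite tree of terms in which the children of each inner node result from one rewrite step. Walking down from the root with the given probabilities yields a random rewrite sequence. $\mathcal R$ is *AST* if this sequence is almost surely (a.s.) finite for every RST. It is *iAST* if this holds for every RST with only innermost steps. Throughout, "a.s." means that the exceptions are contained in a null set.

## 3. Probabilistic Size-Change Termination

### 3.1. Size-Change Systems

**Definition 3.1 (Size-Change System).** A *size-change system* $\mathcal S$ has finitely many *symbols* and *rules*. Each rule belongs to one symbol and has finitely many *outcomes*, with positive rational probabilities that sum to 1. Each outcome has its own finite, possibly empty set of *calls*. For a call $e$, let $\rho_e$ be its rule, $p_e$ the probability of its outcome, and $\mathrm{src}(e)$ the symbol of $\rho_e$. Each call also has a target symbol $\mathrm{tgt}(e)$.

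Every symbol has finitely many *numeric* and *ordinal parameters*. A call $e$ has *arcs* from parameters $i$ of $\mathrm{src}(e)$ to parameters $j$ of $\mathrm{tgt}(e)$ of the same kind, at most one per pair:

- A *numeric arc* has a weight $c\in\mathbb Z$ and stands for $x'_j\le x_i+c$.
- An *ordinal arc* is *weak* ($x'_j\le x_i$) or *strict* ($x'_j<x_i$).

$\mathcal S$ has *fan-out* (resp. *fan-in*) if two numeric arcs of one call have the same source (resp. target). It has *choice* if some symbol has two rules.

Ordinal arcs are never restricted. Passing the same parameter to several *different* calls is not fan-out.

A *path* is a sequence of calls with $\mathrm{tgt}(e_l)=\mathrm{src}(e_{l+1})$, and a *branch* is an infinite path. A branch is *feasible* if, at every depth, one can assign natural numbers to the numeric parameters and ordinals to the ordinal parameters such that all arcs are satisfied. A *thread* is a sequence of consecutive arcs along a path, starting at any depth. The weight of a finite numeric thread is the sum of its weights.

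**Lemma 3.2 (Feasibility).** *A branch is feasible iff*

- **(N)** *for each numeric parameter at each depth, the weights of the finite threads starting there are bounded from below, and*
- **(O)** *no ordinal thread has infinitely many strict arcs.*

In particular, feasibility does not depend on finite prefixes.

**Definition 3.3 (Run, PSCT).** A *run* from a symbol $q$ is a random process, adapted to a filtration $(\mathcal F_n)$, which grows a tree whose nodes are finite paths from $q$. Initially, the tree contains only the empty path.

At time $n$, an $\mathcal F_n$-measurable decision is made. Either nothing happens, or a node $v$ that has not been expanded yet is *expanded* with a rule of the symbol where $v$ ends. In the latter case, an outcome is drawn whose conditional distribution given $\mathcal F_n$ is that of the rule. Then $ve$ is added for each call $e$ of this outcome.

$\mathcal S$ is *PSCT* if in every run, the resulting tree a.s. has no feasible branch.

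So the adversary chooses both the rules and the order of evaluation. It may use the whole history and additional coin flips.

### 3.2. Soundness and Optimality

**Definition 3.4 (Valid System).** A size-change system *for* a PTRS $\mathcal R$ has the defined symbols and the rules of $\mathcal R$. The calls of the $j$-th outcome of $\ell\to\{p_1:r_1,\dots,p_k:r_k\}$ are the occurrences of subterms $t$ of $r_j$ with defined root. Each parameter of a symbol $f$ is a function from the terms with root $f$ to natural numbers or ordinals.

The system is *valid* if the arcs of each call $t$ hold between $\ell\sigma$ and $u$ whenever $t\sigma$ reduces to a redex $u$ by $\mathrm{np}(\mathcal R)$-steps below the root. It is *innermost valid* if this holds whenever these steps are innermost and all proper subterms of $\ell\sigma$ and $u$ are normal forms.

Thus, the calls are the annotated positions of the canonical ADPs in [19]. As in [27], any reduction pair $(\succsim,\succ)$ with $\mathrm{np}(\mathcal R)\subseteq{\succsim}$ yields valid ordinal arcs, by measuring arguments with their $\succ$-rank. This includes path orders.

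**Theorem 3.5 (Size-Change Principle).** *Let $\mathcal S$ be a system for $\mathcal R$ that is PSCT. If $\mathcal S$ is innermost valid, then $\mathcal R$ is iAST. If $\mathcal S$ is valid and $\mathcal R$ is non-duplicating, then $\mathcal R$ is AST.*

*Proof Sketch.* Label each defined symbol by the path of calls that created it. An infinite rewrite sequence then yields a feasible branch. ∎

**Example 3.6.** Consider the following randomized Ackermann function.

$$\begin{aligned}
\mathsf a(0,y)&\to\{1:\mathsf s(y)\}\qquad\qquad \mathsf a(\mathsf s(x),0)\to\{1:\mathsf a(x,\mathsf s(0))\}\\
\mathsf a(\mathsf s(x),\mathsf s(y))&\to\{\tfrac12:\mathsf a(x,\mathsf a(\mathsf s(x),y)),\ \tfrac12:\mathsf a(x,\mathsf a(\mathsf s(x),\mathsf s^2(y)))\}
\end{aligned}$$

We measure both arguments by their number of leading $\mathsf s$-symbols, the first as an ordinal and the second as a numeric parameter. By (O), a feasible branch eventually uses only the two inner calls. These perform a symmetric random walk on the second parameter, which a.s. violates (N). So the PTRS is iAST. We needed no bound on the *results* of $\mathsf a$.

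Feasibility lets the sizes depend on the entire branch, whereas a program fixes the arguments of a call before later coins are flipped. The next theorem shows that this loses no precision.

An *instance* of $\mathcal S$ is a prefix-closed set $K$ of finite paths from one symbol, with parameter values for each $v\in K$, such that the arcs of $e$ hold between $v$ and $ve$ whenever $ve\in K$. It represents a possibly infinite program in which calls outside $K$ return at once. The instance is *AST* if every run from that symbol a.s. creates only finitely many nodes of $K$.

**Theorem 3.7 (Optimality).** *$\mathcal S$ is PSCT iff all its instances are AST.*

*Proof Sketch.* As in Choquet's capacitability theorem, we fix bounds one depth at a time while retaining positive probability. On the resulting compact set of branches, sizes can be assigned without looking ahead. ∎

### 3.3. Counter PTRSs

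Let $\mathsf s$ and $0$ be constructors. In a *counter PTRS*, each left-hand side has the form $f(\mathsf s^{a_1}(x_1),\dots,\mathsf s^{a_n}(x_n))$ with distinct variables. Each term on a right-hand side is built from constructors other than $\mathsf s$ and from calls $g(\mathsf s^{b_1}(y_1),\dots,\mathsf s^{b_m}(y_m))$, where $g$ is defined and the $y_j$ are variables.

Its *canonical system* has one numeric parameter per argument, and an arc from $i$ to $j$ of weight $b_j-a_i$ whenever $y_j=x_i$. This system has no fan-in. It has no fan-out iff every call is a linear term, and no choice iff the PTRS is non-overlapping.

**Theorem 3.8 (Exactness for Counter PTRSs).** *For a counter PTRS, the following are equivalent:*

1. *It is AST.*
2. *It is iAST.*
3. *Every RST that starts with a term $f(\mathsf s^{n_1}(0),\dots,\mathsf s^{n_k}(0))$ terminates a.s.*
4. *Its canonical system is PSCT.*

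*Proof Sketch.* Runs can be imitated from sufficiently large start terms. Conversely, duplication is handled by induction on the nesting level of defined symbols. ∎

## 4. A Complete Framework for Vector Systems

In a *vector system*, every symbol has the numeric parameters $1,\dots,d$ and no others, and every call $e$ has exactly the arcs from $i$ to $i$. Their weights form a vector $w_e\in\mathbb Z^d$. A branch is then feasible iff the weights of its prefixes are bounded from below in every coordinate.

A *problem* is a set $D$ of calls, regarded as the edges of a graph on symbols. Removing a call from $D$ corresponds to removing an annotation in [19]. A *processor* maps $D$ to pairwise disjoint subsets $D_1,\dots,D_m$, where empty sets are discarded. It is *sound* if in every run, a.s. every feasible branch that eventually stays in $D$ eventually stays in some $D_i$.

A *potential* is a pair $(\theta,h)$, where $\theta\in\mathbb R^d_{\ge0}$ and $h$ maps symbols to reals. We write

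$$\Delta(e)=\theta\cdot w_e+h(\mathrm{tgt}(e))-h(\mathrm{src}(e)).$$

Let $D_\rho$ be the set of calls of the rule $\rho$ that are in $D$. A rule is *sequential in $D$* if each of its outcomes has exactly one call in $D$. We call $D$ *sequential* if this holds for all rules with $D_\rho\neq\varnothing$.

### 4.1. Dependency Graph and Ranking Processors

The first two processors ignore probabilities. They follow the cycle detection method of [23].

**Theorem 4.1 (Dependency Graph and Ranking Processors).** *The following processors are sound. In fact, they have the required property for every feasible branch.*

1. *Split $D$ into the edge sets of its strongly connected components (SCCs).*
2. *Given a potential with $\Delta(e)\le0$ for all $e\in D$, remove all calls with $\Delta(e)<0$.*

*Proof.* The calls occurring infinitely often on a branch form a strongly connected graph. Along a feasible branch, the partial sums of $\Delta$ are bounded from below. So if the branch eventually stays in $D$, then $\Delta(e)<0$ occurs only finitely often. ∎

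### 4.2. Exponential Processor

**Theorem 4.2 (Exponential Processor).** *Suppose that a potential satisfies*

$$\sum_{e\in D_\rho}p_e\exp(\Delta(e))\le1\quad\text{for all rules }\rho. \tag{E}$$

*Then it is sound to remove the calls of all rules that are not sequential in $D$.*

*Proof Sketch.* The sum of the exponentiated potentials of all pending calls is a supermartingale. Its convergence permits only finitely many deaths and splits. ∎

If (E) has no solution, then there are enough cycles to sustain a growing population. A *block set* for $D$ is a set $B$ of closed $D$-paths of equal length at one symbol, each of which has weight $\ge0$ and uses every call of $D$.

**Lemma 4.3 (Block Lemma).** *Let $D\ne\varnothing$. Suppose that the processors of Thm. 4.1 cannot change $D$ and that no potential satisfies* (E). *Then there are a block set $B$ and, for each symbol of $D$, a probability distribution $\sigma$ on its rules, such that*

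$$\sum_{e_1\dots e_l\in B}\ \prod_{i=1}^l\sigma(\rho_{e_i})\,p_{e_i}>1 .$$

*Proof Sketch.* By convex duality, there is a circulation with non-negative weight and positive entropy. We count its Euler circuits. ∎

Exponential supermartingales and embedded Galton–Watson processes are classical tools for branching random walks with a barrier [7]. The duality lets us treat several dimensions, the adversary, and the critical case together.

### 4.3. Expectation and Conservation Processors

Sequential problems are VASS MDPs. For them we use linear supermartingales, as in [2, 9].

**Theorem 4.4 (Expectation Processor).** *Let $D$ be sequential, and let a potential satisfy $\sum_{e\in D_\rho}p_e\Delta(e)\le0$ for all $\rho$. Then it is sound to remove every $D_\rho$ that contains a call with $\Delta(e)\neq0$.*

*Proof Sketch.* The potential of the only pending call converges a.s. ∎

It remains to exploit potentials that never change. For this we use end components [16]. Let $J\subseteq\{1,\dots,d\}$, and let $U$ be a finite non-empty set of triples $(q,x,\rho)$, where $x\in\mathbb Z^J$ and $\rho$ is a rule of $q$ with $D_\rho\ne\varnothing$. The *configurations* of $U$ are the pairs $(q,x)$ occurring in it. Each triple and each $e\in D_\rho$ give an *$e$-edge* from $(q,x)$ to $(\mathrm{tgt}(e),x+w_e|_J)$. We call $U$ a *finite $J$-component* if all edges end in configurations of $U$ and the resulting graph is strongly connected.

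**Theorem 4.5 (Conservation Processor).** *Let $D$ be sequential and strongly connected, and let a potential satisfy $\Delta(e)=0$ for all $e\in D$. Let $J=\{i\mid\theta_i>0\}$. Then it is sound to remove every $e$ for which no finite $J$-component has an $e$-edge.*

*Proof Sketch.* On a feasible branch, the coordinates in $J$ are bounded from both sides. The triples that occur infinitely often a.s. form a finite $J$-component. ∎

### 4.4. Completeness

We call $D$ *viable* if, in some run, the tree has with positive probability a feasible branch that uses only calls of $D$, and each of them infinitely often.

**Theorem 4.6 (Completeness).** *If $D\neq\varnothing$ and none of the five processors can change $D$, then $D$ is viable. One can determine in polynomial space whether some processor changes $D$, and compute such a change.*

*Proof Sketch.* If $D$ is not sequential, Lemma 4.3 gives a supercritical Galton–Watson process. Otherwise, duality gives a strategy with zero drift in the conserved coordinates and positive drift in all others. Finite components let us undo the fluctuations of the conserved coordinates at sublinear cost. ∎

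**Example 4.7.** The canonical system of $\mathcal R_p$ is a vector system with the weights $(2,-1)$, $(-1,2)$, and $(-1,-1)$. For $\theta=(\ln2,\ln2)$, (E) becomes $2p+(1-p)/2\le1$, i.e., $p\le1/3$. Neither rule is sequential, so then all calls are removed and $\mathcal R_p$ is AST.

Now let $p>1/3$. The ranking processor needs $2\theta_1\le\theta_2$ and $2\theta_2\le\theta_1$, so it removes nothing. With $z=\exp((\theta_1+\theta_2)/2)\ge1$, (E) would imply $pz+(1-p)\cdot2/z^2\le1$. This forces $2/z^2\le1<z$. But then, by the AM–GM inequality,

$$pz+(1-p)\cdot 2/z^2\;>\;\tfrac13\,(z/2+z/2+4/z^2)\;\ge\;1 .$$

So no processor changes the problem. By Thm. 4.6 and 3.8, $\mathcal R_p$ is not AST.

## 5. Deciding Probabilistic Size-Change Termination

### 5.1. Tracking Threads

In general, parameters can be permuted, discarded, or created with unknown values. We therefore guess the numeric threads that live forever and let an automaton check the guess. Let $n$ be the maximal number of parameters of a symbol, and let $0\le k\le n$.

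Consider infinite words of letters $(\alpha,e)$, where $\alpha$ is a $k$-tuple of numeric parameters of $\mathrm{src}(e)$, called *tracked*. We name parameters by numbers, so threads are defined for every such word. A word is *accepted* if it satisfies (O) and no infinite numeric thread avoids the tracked parameters.

A Büchi automaton with $O(n)$ states recognizes the complement by guessing a thread. So the accepted words are recognized by a deterministic parity automaton with $2^{O(n\log n)}$ states [25], which accepts if the least priority seen infinitely often is even. We keep only its reachable states. Since the language does not depend on finite prefixes, all of them accept the same language.

Define a vector system $\mathcal G_k$ of dimension $k$ as follows. Its symbols are triples $(q,\alpha,a)$, where $a$ is an automaton state, and they have the rules and outcomes of $q$. Each call $e$ is replaced by its *lifts*. There is one lift for each tuple $\alpha'$ such that $e$ has an arc from $\alpha_i$ to $\alpha'_i$ for every $i$. The lift has the weights of these $k$ arcs and the target $(\mathrm{tgt}(e),\alpha',a')$, where $a'$ is the successor of $a$ under $(\alpha,e)$. Its *priority* is that of $a$.

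Paths of $\mathcal G_k$ project to paths of $\mathcal S$. A branch of $\mathcal G_k$ is *good* if it is feasible and satisfies the parity condition.

**Lemma 5.1 (Tracking Lemma).**

1. *If $\mathcal S$ has no fan-out or no fan-in, then every feasible branch has a suffix that is the projection of a good branch of some $\mathcal G_k$.*
2. *If $\mathcal S$ has no fan-out, then the projection of every good branch is feasible.*
3. *If $\mathcal S$ has no fan-in and $B$ is a block set for a problem of $\mathcal G_k$ whose least priority is even, then the projection of every branch in $B^\omega$ is feasible.*

For even $c$, let $D_{k,c}$ be the set of calls of $\mathcal G_k$ with priority at least $c$. A problem obtained from $D_{k,c}$ by processors is *relevant* if it still contains a call of priority $c$.

### 5.2. Systems Without Fan-Out

**Theorem 5.2 (Decidability Without Fan-Out).** *Let $\mathcal S$ have no fan-out. Apply the five processors exhaustively to every $D_{k,c}$. Then $\mathcal S$ is PSCT iff no relevant problem remains. This can be decided in exponential space.*

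*Proof Sketch.* From each symbol of $\mathcal G_k$, a call has at most one lift. So runs of $\mathcal S$ and $\mathcal G_k$ correspond, and Sect. 4 applies. ∎

### 5.3. Systems Without Fan-In and Choice

With fan-out, one node has several lifts, which share their coin flips. So $\mathcal G_k$ no longer describes the runs of $\mathcal S$. Without choice, however, it still gives the correct expected values. We handle the critical case by a subset construction, as is done for unambiguous automata in [22].

Let $D$ be a strongly connected problem of $\mathcal G_k$. The symbols of the *subset system* $2^D$ are the non-empty sets $X$ of symbols of $D$ that have the same first component $q$. Such an $X$ has the rule and the parameters of $q$. A call $e$ leads from $X$ to the set $X\cdot e$ of targets of those lifts of $e$ that are in $D$ and start in $X$. The call is dropped if $X\cdot e=\varnothing$.

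A *chain class* is a set of symbols of $2^D$ that is closed under calls, is strongly connected, and in which every outcome has exactly one call. So it is a finite irreducible Markov chain.

**Lemma 5.3 (Markov Chains).** *Without fan-in, the random branch of a chain class is feasible with probability 0 or 1, independently of its start. One can decide which case holds.*

*Proof Sketch.* Threads can be followed backwards in a unique way, which gives a finite Markov chain. It suffices to inspect its mean weights and its negative cycles. ∎

**Theorem 5.4 (Decidability Without Fan-In and Choice).** *Let $\mathcal S$ have neither fan-in nor choice. Apply the two processors of Thm. 4.1 exhaustively to every $D_{k,c}$. Then $\mathcal S$ is PSCT iff every remaining relevant problem $D$ satisfies the following:*

- **(a)** *some potential satisfies* (E), *and*
- **(b)** *the branch of every chain class of $2^D$ is a.s. infeasible.*

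*Hence, PSCT is decidable for these systems.*

*Proof Sketch.* If (a) fails, we use Lemma 4.3. If (a) holds, the relevant population stays bounded, so its branches end in chain classes. ∎

### 5.4. Limits of Decidability

**Theorem 5.5 (Undecidability).** *AST is undecidable for counter PTRSs, even if all defined symbols have arity 8, all probabilities are $1$ or $1/2$, and every outcome is a single call. Hence, PSCT is undecidable without fan-in. It is also undecidable without choice.*

*Proof Sketch.* Replacing $(x,y)$ by $(x,x)$ or $(y,y)$ with equal probability is a fair bet with stake $|x-y|$. As a non-negative martingale converges, eventually all stakes are zero. This provides zero tests. ∎

The last claim of Thm. 5.5 uses no probabilities and is essentially due to [6].

**Corollary 5.6 (Deciding Full AST).** *AST and iAST are decidable for counter PTRSs whose calls are linear terms, and for non-overlapping counter PTRSs.*

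*Proof.* Combine Thm. 3.8 with Thm. 5.2 and 5.4. ∎

## 6. Conclusion

We extended the size-change principle to almost-sure termination, showed that it uses the information in the graphs optimally, and classified its decidability:

| Numeric arcs | Without choice | With choice |
|---|---|---|
| no fan-out | decidable (Thm. 5.2) | decidable (Thm. 5.2) |
| fan-out, no fan-in | decidable (Thm. 5.4) | undecidable (Thm. 5.5) |
| fan-out and fan-in | undecidable ([6], Thm. 5.5) | undecidable |

For general PTRSs, valid arcs must still be found, and for duplicating PTRSs other than counter PTRSs we only obtain iAST. We have not implemented the procedures. Their exact complexity and a corresponding principle for finite expected runtime remain open.

## Appendix A. Proofs

### A.1. Tools

We use the convergence of supermartingales that are bounded from below, the limit theorems for finite Markov chains, and the fact that a Galton–Watson process with mean greater than 1 survives with positive probability. We also need the following results.

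**(F1) Lévy's lemma.** Let $A_n\in\mathcal F_n$, and let $B_n$ be events with $\Pr(B_n\mid\mathcal F_n)\ge\varepsilon>0$ on $A_n$. Then a.s., if infinitely many $A_n$ occur, so do infinitely many $B_n$.

For (F2) and (F3), let $A$ be finite and let $w_a\in\mathbb Q^d$ and $b_a\in\mathbb Q^Q$ for $a\in A$. Put

$$F=\Big\{f\in\mathbb R^A_{\ge0}\ \Big|\ \sum_af_ab_a=0,\ \sum_af_aw_a\ge0\Big\},\qquad \Delta_a=\theta\cdot w_a+h\cdot b_a .$$

**(F2) Tucker's theorem [28].** There are rational $f\in F$, $\theta\ge0$, and $h$ such that $\Delta_a\le0$ and $f_a-\Delta_a>0$ for all $a$, and $\theta+\sum_af_aw_a$ is positive in every coordinate.

**(F3) Lagrange multipliers [26, Thm. 28.2].** Let $H:\mathbb R^A_{\ge0}\to\mathbb R$ be concave with $H\le0$ on $F$, and let $F$ contain a strictly positive vector. Then there are $\theta\ge0$ and $h$ with $H(f)+\sum_af_a\Delta_a\le0$ for all $f\ge0$.

**(F4) BEST theorem.** A connected Eulerian directed multigraph with out-degrees $d_q\ge1$ has at least $\prod_q(d_q-1)!$ Euler circuits that start with a given edge.

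**(F5) Energy games [13].** Consider a finite two-player game graph with integer weight vectors and a Büchi condition. It is in coNP to decide whether, for some initial credit, Player 1 can satisfy the Büchi condition while keeping all coordinates non-negative.

For a call $e$, let $b_e$ be the unit vector of $\mathrm{tgt}(e)$ minus that of $\mathrm{src}(e)$. Note also that for a fixed finite path $v$, the descendants of $v$ in a run form a run, where all other steps count as idle.

### A.2. Proofs for Section 3

**Proof of Lemma 3.2.** Both conditions are clearly necessary. Given (N), assign to each numeric parameter the negated infimum of the weights of the finite threads starting there, including the empty thread. These natural numbers satisfy all numeric arcs.

Given (O), the relation "some thread with a strict arc leads from $u$ to $u'$" is well founded. Its rank function satisfies all ordinal arcs. ∎

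**Proof of Theorem 3.5.** Consider the random rewrite sequence of an RST. Each defined symbol of the start term is labeled as the root of its own run. If a redex whose root has the label $v$ is rewritten, we expand $v$ with the same rule and outcome. The root of each new call $e$ gets the label $ve$.

It remains to label the symbols inside the matching substitution. In the innermost case, we erase their labels, since they belong to normal forms and are never rewritten. In the non-duplicating case, we map the variable occurrences of $r_j$ injectively to occurrences of the same variables in $\ell$, and inherit the labels along this map.

In both cases, every rewritten redex has a label and no label is expanded twice. So we obtain finitely many runs. Between its creation and its expansion, a labeled subterm changes only by steps below its root. By validity, the parameter values of the expanded redexes satisfy all arcs. So every branch is feasible.

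By PSCT, there is a.s. no branch. By König's lemma, all trees are then finite, and so is the rewrite sequence. ∎

**Proof of Theorem 3.7.** A tree with infinitely many nodes of an instance has a feasible branch by König's lemma. This proves "only if".

Conversely, take a run in which the existence of a feasible branch has outer probability greater than some $\delta>0$. Condition (O) is $\omega$-regular [24], so we can fix a Büchi automaton for it. For $b\in\mathbb N^{\mathbb N}$, let $K_{b,n}$ be the set of branches such that

- the numeric arcs up to depth $n$ have a solution in $\mathbb N$ whose values at depth $l$ are at most $b_l$, and
- the automaton has an infinite run that visits accepting states at least $l$ times within the first $b_l$ steps, for all $l\le n$.

This set is closed and depends only on $b_0,\dots,b_n$, monotonically. By compactness, all branches in $K_b=\bigcap_nK_{b,n}$ are feasible. Every feasible branch lies in some $K_b$.

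Let $A_n$ be the event that the tree has a branch in some $K_{b'}$ with $b'_l\le b_l$ for all $l\le n$. Outer probability is continuous along increasing unions. So we can choose $b_0,b_1,\dots$ successively such that every $A_n$ has outer probability greater than $\delta$.

The measurable events "the tree has a branch in $K_{b,n}$" contain $A_n$ and decrease with $n$. By compactness, the tree has a branch in $K_b$ with probability at least $\delta$.

Let $K$ be the set of finite prefixes of branches in $K_b$. Give all numeric parameters of the root the value $b_0$. At $ve\in K$, give each numeric parameter the largest value $\le b_{|ve|}$ that the arcs of $e$ permit. By induction, these values dominate every $b$-bounded solution along the same path, so they are non-negative.

Since $K_b$ is closed, every branch of $K$ satisfies (O). So ordinal values can be assigned on all of $K$ by ranks, as in Lemma 3.2. This instance is not AST. ∎

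**Proof of Theorem 3.8.** We have (1) ⇒ (2) ⇒ (3), since all steps from the start terms in (3) are innermost.

*(3) ⇒ (4).* Suppose that PSCT fails for a run from $f$. Then for some $N$, it is not a null event that some branch has a solution with values at most $N$ at the root. Let $a$ be the largest exponent of $\mathsf s$ in left-hand sides.

Imitate the run from $t_0=f(\mathsf s^{N+a}(0),\dots,\mathsf s^{N+a}(0))$, skipping an expansion if its call is absent or its rule does not match. Along such a branch, the actual arguments exceed the solution by at least $a$, so nothing is skipped there. Hence we perform infinitely many steps with positive probability.

To obtain an RST, let $V_0=1$, and let $V_{m+1}(t)$ be the maximum of $\sum_jp_jV_m(t_j)$ over the finitely many rewrite steps from $t$ (and 0 for normal forms). By induction, $V_m(t)$ bounds the probability of at least $m$ steps from $t$ under any randomized strategy. So $V=\lim V_m$ satisfies $V(t_0)>0$.

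The function $V$ satisfies the same recurrence. In the RST that always takes a maximizing step, $V$ is a martingale that is bounded by 1 and vanishes on leaves. So this RST does not terminate with probability at least $V(t_0)$.

*(4) ⇒ (1).* The *level* of a defined symbol in a term is the number of defined symbols strictly above it. On both sides of a rule, each variable is below exactly one defined symbol. So rewriting preserves levels, and new calls have the level of the redex. In particular, the maximal level does not grow.

Neither a redex nor its result has the root $\mathsf s$. So steps at levels greater than $k$ do not change the numbers of leading $\mathsf s$-symbols in the arguments of a symbol at level $k$.

Fix $k$, a time $n$, and the history up to $n$. The steps at level $k$ from time $n$ until the next step at a smaller level form finitely many runs, all of whose branches are feasible. By PSCT, there are a.s. only finitely many such steps. By induction on $k$, there are a.s. only finitely many steps at each level. ∎

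### A.3. Proofs for Section 4

Fix $D$ and $N\in\mathbb N$. A $D$-path is *live* if all its prefixes have weight at least $-N$ in every coordinate. It is *spent* if it is not live but all its proper prefixes are. For a path $v$ of weight $w(v)$ that ends in $q$, let $\mathrm{val}(v)=\theta\cdot w(v)+h(q)$. On live and spent paths, $\mathrm{val}$ is bounded from below.

Every feasible branch that eventually stays in $D$ has, for some $N$, a suffix all of whose prefixes are live. There are only countably many choices for $N$ and for the node where this suffix starts. So for soundness, it suffices to show that for fixed $N$, a.s. the removed calls occur only finitely often on each branch of live nodes.

**Proof of Theorem 4.2.** Call a node *counted* at time $n$ if it is spent, or live and not yet expanded. Let $W_n$ be the sum of $\exp(\mathrm{val}(v))$ over the counted nodes. Each summand is at least some $\delta>0$.

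Expanding a live node with an outcome $o$ multiplies its contribution by $a_o=\sum_{e\in o\cap D}\exp(\Delta(e))$. By (E), $W_n$ is a non-negative supermartingale, so it converges a.s.

If a rule has an outcome with $a_o\ne1$, then drawing it at a live node changes $W_n$ by at least $\delta|a_o-1|$. By (F1), such a rule is a.s. applied only finitely often at live nodes.

For every other rule, each outcome has at least one call in $D$. So the number of counted nodes is eventually non-decreasing. It is bounded by $\sup_nW_n/\delta$. Hence, outcomes with two or more calls in $D$ are drawn only finitely often at live nodes. By (F1), rules with such an outcome are a.s. applied there only finitely often. Only sequential rules remain. ∎

**Proof of Lemma 4.3.** Apply (F2) with $A=D$. Since the ranking processor removes nothing, all $\Delta_e$ are 0. So $F$ contains a strictly positive vector.

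For $f\in\mathbb R^D_{\ge0}$, put $f_\rho=\sum_{e\in D_\rho}f_e$, $f_q=\sum_{\mathrm{src}(e)=q}f_e$, and

$$H(f)=\sum_{e\in D}f_e\ln\frac{p_e\,f_{\rho_e}}{f_e},$$

where summands with $f_e=0$ vanish. This function is continuous and positively homogeneous. It is concave by the log-sum inequality.

Assume that $H\le0$ on $F$, and take a potential from (F3). For a rule $\rho$, insert the vector with $f_e=p_e\exp(\Delta(e))$ on $D_\rho$ and $f_e=0$ elsewhere. We get $f_\rho\ln f_\rho\le0$, i.e., $f_\rho\le1$. This is (E), a contradiction.

So $H(f)>0$ for some $f\in F$. The strictly positive rational points are dense in the rational polyhedral cone $F$. Thus, we may assume that all $f_e$ are positive integers. For a rule $\rho$ of $q$, let $\sigma(\rho)=f_\rho/f_q$.

Let $B$ be the set of closed paths at a fixed symbol of $D$ that use each $e\in D$ exactly $mf_e$ times. This is a block set. Applying (F4) to the multigraph with $mf_e$ copies of each $e$, and then Stirling's formula, gives

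$$|B|\ \ge\ \frac{\prod_q(mf_q-1)!}{\prod_e(mf_e)!}\ =\ \exp\Big(m\sum_ef_e\ln\frac{f_{\mathrm{src}(e)}}{f_e}-O(\ln m)\Big).$$

Each element of $B$ contributes $\prod_e(p_ef_{\rho_e}/f_{\mathrm{src}(e)})^{mf_e}$. So the sum is at least $\exp(mH(f)-O(\ln m))$, which exceeds 1 for large $m$. ∎

**Proof of Theorem 4.4.** As $D$ is sequential, the live and spent nodes lie on a single path. Let $X_n$ be $\mathrm{val}$ of the deepest of them at time $n$. This is a supermartingale that is bounded from below, so it converges a.s.

Suppose that a rule with a call $e\in D$ with $\Delta(e)\ne0$ is applied infinitely often at live nodes. By (F1), $X_n$ then a.s. changes by $\Delta(e)$ infinitely often. So this event has probability 0. ∎

**Proof of Theorem 4.5.** Again, the live nodes lie on a single path. Along it, $\mathrm{val}$ is constant and all coordinates are at least $-N$. So the coordinates in $J$ take only finitely many values.

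If the path is infinite, let $U$ be the set of triples (symbol, weight restricted to $J$, applied rule) that occur infinitely often on it. By (F1), a.s. every edge of every such triple is taken infinitely often. Then $U$ is a finite $J$-component. It has an $e$-edge for every $e$ that occurs infinitely often. ∎

**Proof of Theorem 4.6.** By assumption, $D$ is strongly connected.

*Case 1: $D$ is not sequential.* Then (E) has no solution, since otherwise the exponential processor would change $D$. Take $B$ and $\sigma$ from Lemma 4.3. Expand all $D$-paths breadth-first, choosing the rules independently according to $\sigma$.

The nodes in $B^0,B^1,B^2,\dots$ form a Galton–Watson process with mean greater than 1. So with positive probability, the tree has a branch in $B^\omega$. This branch is feasible and uses every call of $D$ infinitely often.

*Case 2: $D$ is sequential.* Apply (F2) to the set of rules with $D_\rho\neq\varnothing$, where $w_\rho=\sum_{e\in D_\rho}p_ew_e$ and $b_\rho=\sum_{e\in D_\rho}p_eb_e$. Since the expectation processor removes nothing, $\Delta(e)=0$ on $D$. Hence, all $f_\rho$ are positive.

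Normalize $f$ to sum 1, and put $\varphi_e=f_{\rho_e}p_e$ and $\mu=\sum_e\varphi_ew_e\ge0$. Then $\sum_e\varphi_eb_e=0$ and $\theta\cdot\mu=\sum_e\varphi_e\Delta(e)=0$. For $J=\{i\mid\theta_i>0\}$, (F2) therefore gives

$$\mu_i=0\ \text{ for } i\in J,\qquad \mu_i>0\ \text{ for } i\notin J.$$

Since the conservation processor removes nothing, each $e\in D$ labels an edge of some finite $J$-component. Choosing uniformly among the rules of this component gives a finite irreducible Markov chain. Components can be translated in $\mathbb Z^J$, so we obtain two procedures:

- $\mathrm{do}(e)$ starts at the source of this edge and runs until the edge has been taken. It leads from $\mathrm{src}(e)$ to $\mathrm{tgt}(e)$, uses $e$, and changes the $J$-coordinates by exactly $w_e|_J$.
- $\mathrm{undo}(e)$ starts at the target of the edge and runs until its source is reached. It leads from $\mathrm{tgt}(e)$ to $\mathrm{src}(e)$ and changes the $J$-coordinates by exactly $-w_e|_J$.

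A constant $C$ bounds the expected durations of these procedures and all their intermediate $J$-displacements.

Fix a symbol $q_0$ of $D$ and a large $n$ such that $n\varphi$ is integral. A *round* starts in $q_0$ and has two phases.

In the first phase, we make $n$ steps, choosing each rule of the current symbol with probability proportional to $f_\rho$. This is an irreducible Markov chain whose stationary call frequencies are $\varphi$. Let $q$ be the symbol reached, let $c_e$ count the uses of $e$, and let $g=n\varphi-c$. By the ergodic theorem, $\mathbb E\|g\|_1=o(n)$.

For the second phase, form a multigraph with $g_e$ copies of $e$ if $g_e\ge0$, and $-g_e$ reversed copies otherwise. Add one forward and one reversed copy of every $e\in D$. This multigraph is connected, and $\sum_eg_eb_e=-\sum_ec_eb_e$ is the unit vector of $q_0$ minus that of $q$. So it has an Euler trail from $q$ to $q_0$. Follow this trail, executing $\mathrm{do}(e)$ for forward and $\mathrm{undo}(e)$ for reversed copies. The expected duration is at most $C(\mathbb E\|g\|_1+2|D|)=o(n)$.

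A round returns to $q_0$ and uses every call of $D$. It changes the $J$-coordinates by exactly $\sum_e(c_e+g_e)w_e|_J=n\mu|_J=0$. During the round, their displacement is bounded by a constant depending on $n$. For $i\notin J$, the expected change is $n\mu_i+o(n)$, which is positive for large $n$.

Fix such an $n$ and repeat rounds forever. They are independent and identically distributed, with integrable durations. By the strong law of large numbers, a.s. the coordinates outside $J$ grow linearly in the number of rounds, while the $l$-th round has duration $o(l)$. So the branch is a.s. feasible.

*Effectiveness.* The ranking and expectation processors only need linear programming. After substituting $z_i=\exp(\theta_i)\ge1$ and $u_q=\exp(h(q))>0$, solvability of (E) is an existential sentence over the reals, where powers are written by repeated squaring. This is decidable in polynomial space [11].

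For the conservation processor, we try every $J$ and find the potential by linear programming. To test a call $e$, we replace chance by an opponent, as in [12]. The game starts in $\mathrm{src}(e)$. Player 1 picks a rule $\rho$ of the current symbol with $D_\rho\ne\varnothing$. Player 2 either *intervenes* by picking a call of $D_\rho$, or lets Player 1 pick it. A call $e'$ has the weight $(w_{e'}|_J,-w_{e'}|_J)$. The Büchi condition asks for infinitely many interventions or infinitely many uses of $e$.

If a finite $J$-component has an $e$-edge, then Player 1 wins by staying in it and always following a shortest path towards and through this edge.

Conversely, suppose that Player 1 wins with some credit. The plays of a winning strategy contain only finitely many triples $(q,x,\rho)$. Their graph is closed, since Player 2 may pick any call. An $e$-edge is reachable from each of its configurations, since Player 2 may stop intervening. So any bottom SCC is a finite $J$-component with an $e$-edge. Thus, (F5) decides the test. ∎

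### A.4. Proofs for Section 5

**Proof of Lemma 5.1.** (1) Without fan-out, two numeric threads that meet coincide afterwards. Without fan-in, they coincide before the meeting wherever both are defined. In both cases, two infinite threads are eventually equal or eventually disjoint. So there are $k\le n$ classes of eventually equal infinite threads. Track one representative of each class, from a depth where all have started. By Lemma 3.2, the resulting branch of $\mathcal G_k$ is good.

(2) Condition (O) holds by acceptance. From each numeric parameter, there is a unique maximal thread. If it is infinite, it meets a tracked thread and then follows it. So (N) holds.

(3) All branches in $B^\omega$ satisfy the parity condition, so (O) holds. There is an $L$ such that no numeric thread avoids the tracked parameters throughout $L$ consecutive blocks. Otherwise, König's lemma would give a branch in $B^\omega$ with an infinite avoiding thread.

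Consider any finite numeric thread. Up to its last visit to a tracked parameter, if there is one, it is a segment of a tracked thread, because there is no fan-in. Since all blocks have weight $\ge0$, the weights of such segments are uniformly bounded from below. The rest of the thread is shorter than $L+2$ blocks. So (N) holds. ∎

**Proof of Theorem 5.2.** From a given symbol of $\mathcal G_k$, each path of $\mathcal S$ has at most one lift. So the nodes of a run of $\mathcal S$ that have a lift form a run of $\mathcal G_k$. Conversely, a run of $\mathcal G_k$ yields a run of $\mathcal S$ that never expands nodes without a lift.

If a relevant problem remains, it is viable by Thm. 4.6. So some run has a good branch with positive probability. By Lemma 5.1(2), $\mathcal S$ is not PSCT.

Suppose that no relevant problem remains. A good branch whose least recurring priority is $c$ eventually stays in $D_{k,c}$. By soundness, it a.s. eventually stays in a remaining problem, which would then be relevant. So runs of $\mathcal G_k$ a.s. have no good branch. Apply this below each of the countably many possible nodes of a run of $\mathcal S$, for all $k$ and all start symbols. By Lemma 5.1(1), there is a.s. no feasible branch.

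Each $\mathcal G_k$ has exponential size. Every change replaces a problem by disjoint proper subsets, so at most $2|D_{k,c}|$ changes occur. By Thm. 4.6, exponential space suffices. ∎

**Proof of Lemma 5.3.** Conditions (N) and (O) do not depend on finite prefixes. In a finite irreducible Markov chain, each of them therefore has probability 0 or 1, independently of the start. The probability of the $\omega$-regular condition (O) is computable [14]. For (N), we start the chain in its stationary distribution.

Define a finite Markov chain $Y$ on the pairs $(X,i)$ of a symbol and one of its numeric parameters. It chooses a call into $X$ according to the time reversal of the given chain. Then it follows the unique arc into $i$ backwards and collects its weight. If there is no such arc, it moves to an absorbing state $\dagger$. Given that the branch is in $X$ at depth $l$, the backward thread from $i$ at that depth is distributed like the first $l$ steps of $Y$ from $(X,i)$.

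Each bottom SCC $\Gamma\ne\{\dagger\}$ of $Y$ has a computable rational mean weight $\mu_\Gamma$. We claim:

> (N) holds a.s. iff no $\Gamma$ with $\mu_\Gamma\le0$ is reachable in $Y$ from a cycle of negative weight.

*If.* Fix a depth $m$. Consider the event that after $l-m$ steps, $Y$ is still in a transient state, or is in some $\Gamma$ with $\mu_\Gamma>0$ and has collected a negative weight. Its probability decays exponentially in $l$.

By the Borel–Cantelli lemma, a.s. the following holds for all but finitely many $l$: every thread from depth $m$ to depth $l$ has non-negative weight or, read backwards, ends in some $\Gamma$ with $\mu_\Gamma\le0$. In the latter case, it contains no negative cycle of $Y$, so its weight is bounded from below by a constant. This proves (N).

*Only if.* Let $\Gamma$ violate the condition, and fix $(X,i)\in\Gamma$. For every $M$, the chain $Y$ has a path of weight less than $-M$ that ends in $(X,i)$. Read forwards, it gives a path $\pi_M$ from $X$ with a thread from $i$ of weight less than $-M$.

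Whenever the branch is in $X$ at depth $l$, the backward thread from $i$ reaches depth 0, since $\Gamma$ is closed. Let $A_l$ be the event that the branch is in $X$ at depth $l$ and this thread has weight at most $C$. For a suitable constant $C$, we have $\liminf_l\Pr(A_l)>0$:

- If $\mu_\Gamma<0$, this follows from the law of large numbers.
- If $\mu_\Gamma=0$ and the asymptotic variance is positive, it follows from the central limit theorem.
- If both are zero, all cycles in $\Gamma$ have weight 0, so the weights of paths in $\Gamma$ are bounded.

Hence, infinitely many $A_l$ occur with positive probability. Each $A_l$ is determined by the first $l$ calls. By (F1), a.s. on this event, for every $M$ some $A_l$ is followed by $\pi_M$. Then the weights of the threads from depth 0 are unbounded from below. So (N) does not hold a.s. ∎

**Proof of Theorem 5.4.** *Step 1: It suffices to consider the full tree.* Label every finite path whose last symbol has a rule with an independent outcome of that rule. These labels determine a multi-type Galton–Watson tree, which is the tree of the breadth-first run.

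The tree of any other run can be coupled to be a subtree of it. To see this, label each expanded node with its actual outcome, and all other paths with fresh independent samples. For distinct paths $v_1,\dots,v_m$ and outcomes $o_1,\dots,o_m$, let $Z^i_n$ be the probability of $o_i$ until $v_i$ is expanded, and the indicator of $o_i$ afterwards. Then $\prod_iZ^i_n$ is a bounded martingale. Taking expectations in the limit shows that the labels are independent and correctly distributed.

*Step 2: The conditions are necessary.* If (a) fails for a relevant $D$, take $B$ from Lemma 4.3. As there is no choice, $\sigma=1$.

Distinct elements of $B$ have distinct projections. Indeed, without fan-in, the calls and the last tuple determine all earlier tuples, and these determine the automaton states. So the nodes that are projections of $B^0,B^1,\dots$ form a Galton–Watson process with mean greater than 1. By Lemma 5.1(3), there is a feasible branch with positive probability.

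If (b) fails, then following the chain class in the full tree a.s. gives a feasible branch, by Lemma 5.3.

*Step 3: Bounded populations end in chain classes.* Fix a remaining problem $D$, a node, and a symbol of $2^D$ for that node. Below the node, $2^D$ defines a multi-type Galton–Watson process. We show that a.s., if its generations have bounded size, then each of its branches eventually stays in a chain class.

The vectors that count the types in each generation form a Markov chain. If they are bounded, then those occurring infinitely often a.s. form a finite closed communicating class $Z$. Suppose that $Z\ne\{0\}$, and take a vector in $Z$ of maximal total size.

Since $D$ is strongly connected, every type has an outcome with at least one child. By maximality, no type in this vector has an outcome with two or more children. Moreover, each possible child type again occurs in a vector of $Z$ of maximal size. By induction, all types occurring in $Z$ have at most one child in each outcome.

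So the total size cannot increase in $Z$. As $Z$ is communicating, it cannot decrease either. Hence, each outcome has exactly one child. Every individual then follows a finite Markov chain and a.s. enters a bottom SCC, which is a chain class.

*Step 4: The conditions are sufficient.* Assume (a) and (b). By Lemma 5.1(1) and Thm. 4.1, every feasible branch has a suffix that is the projection of a feasible branch in some remaining relevant problem $D$. Fix $D$, the node $v_0$ and the symbol of $D$ where this suffix starts, and $N$ such that all prefixes of the lifted branch are live. There are only countably many such choices.

Consider the $D$-paths from this symbol whose projections occur in the tree below $v_0$. With the potential from (a), let $W_l$ be the sum of $\exp(\mathrm{val})$ over the live ones of length $l$ and the spent ones of length at most $l$. By (E) and linearity of expectation, $W_l$ is a non-negative supermartingale. This needs no independence between different lifts of the same node.

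So $W_l$ is a.s. bounded. Its summands are bounded away from 0. Thus, there are only finitely many spent paths, and the number of live paths of each length is bounded.

Let $X(v)$ be the set of end symbols of the live lifts of a node $v$. Beyond the length of the longest spent path, $X(ve)=X(v)\cdot e$ holds for every node $ve$. Choose $v$ this deep on the feasible branch. The process of $2^D$ from $v$ and $X(v)$ has generations of bounded size and contains the rest of the branch.

By Step 3, applied to the countably many possible pairs of a node and a set, the branch a.s. eventually follows a chain class. By (b), a.s. no such branch is feasible. So $\mathcal S$ is PSCT.

Finally, (a) is decidable as in the proof of Thm. 4.6, and (b) by Lemma 5.3. ∎

**Proof of Theorem 5.5.** A *$\mathbb Z$-machine* is a non-deterministic finite automaton with four integer counters. Each transition adds a vector in $\{-1,0,1\}^4$ or tests one counter for zero. We first show that it is undecidable whether its configuration graph has a cycle.

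Given a deterministic Minsky machine with counters $c_1,c_2$, we add an auxiliary counter $d$ and a clock $t$. Each simulated instruction begins by incrementing $t$. Increments and successful zero tests are simulated directly. To decrement a counter $c$ under the condition $c>0$, we

1. subtract 1 from $c$,
2. run a self-loop that decrements $c$ and increments $d$, and then test $c=0$,
3. run a self-loop that increments $c$ and decrements $d$, and then test $d=0$.

Starting with $d=0$, this can be completed iff $c\ge1$, and then it just decrements $c$. The halting state has self-loops that decrement $c_1$, $c_2$, or $t$. It also has a *restart* path, which tests all four counters and leads to the initial state.

If the Minsky machine halts from zero counters, there is a cycle. Conversely, a cycle without a restart cannot consist of self-loops at the halting state, as these decrease the sum of the counters. Elsewhere, $t$ never decreases, so such a cycle begins no instruction. It would then repeat a single self-loop with a non-zero vector, which is impossible. So every cycle contains a restart, and hence a faithful halting computation from zero counters.

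Now we construct a counter PTRS with one defined symbol per state and one rule per transition. The eight arguments are $x_1,y_1,\dots,x_4,y_4$. Adding a vector $b$ replaces $\mathsf s(x_i),\mathsf s(y_i)$ by $\mathsf s^{1+b_i}(x_i),\mathsf s^{1-b_i}(y_i)$ for all $i$. A test of counter $i$ becomes

$$q(\dots,x_i,y_i,\dots)\to\{\tfrac12:q'(\dots,x_i,x_i,\dots),\ \tfrac12:q'(\dots,y_i,y_i,\dots)\}.$$

If the machine has a cycle, we represent each counter value $c$ by the pair $(K+c,K-c)$ for a large $K$. Following the cycle gives an RST without leaves.

Conversely, if the PTRS is not AST, then by Thm. 3.8 some RST whose start term has numerals as arguments does not terminate a.s. In this RST, the sum of the eight arguments is a non-negative integer martingale. So it is a.s. eventually constant. A test with $x_i\neq y_i$ changes the sum in both outcomes.

Hence, there is an infinite rewrite sequence with constant sum in which all tests have $x_i=y_i$. This sequence repeats a term. The counter values $\lfloor(x_i-y_i)/2\rfloor$ then form a cycle of the machine. So the PTRS is AST iff there is no cycle. By Thm. 3.8, PSCT is undecidable without fan-in as well.

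For the last claim, give each state a single rule with a single outcome, which has one call per transition. Additions have the same arcs as before. A test of counter $i$ has all four arcs of weight 0 from $\{x_i,y_i\}$ to $\{x_i,y_i\}$, and an arc of weight 0 from every other parameter to itself.

A cycle again gives a feasible branch. Conversely, along a solution for a feasible branch, the sum of the values never increases, so it is eventually constant. From then on, all additions are exact and all tests have $x_i=y_i$, which gives a cycle as before. ∎
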